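# The winding order and Riesz interpolation for non-minimal one-dimensional spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yi proved that, for an inverse limit of directed graphs satisfying his Simplicity Condition, the winding order on Ȟ¹ equals the standard order and makes Ȟ¹ a simple dimension group. We show that the two orders agree unless the space contains continuum many disjoint minimal sets, and that no Borel condition on presentations characterizes their agreement. We then give a necessary and sufficient topological condition for Ȟ¹ to be a dimension group. It applies to Yi's spaces, to all stationary presentations, and to all one-dimensional flows with finitely many minimal sets, provided they are chain recurrent.

## 1. Introduction

### 1.1 Setting

Let V and E be compact metrizable zero-dimensional spaces, and let s, r: E → V be continuous surjections. Form X from E×[0,1] by identifying (x,0) with the vertex sx and (x,1) with the vertex rx. Put δg = g∘r − g∘s and

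H = C(E,ℤ)/δC(V,ℤ),  H₊ = {[w] : w ≥ 0}.

Sending w to the map (x,t) ↦ t·w(x) mod 1 identifies H with the Bruschlinsky group Ȟ¹(X) = [X, ℝ/ℤ]. The cone H₊ defines the **standard order**. A map X → ℝ/ℤ is **monotone** if it is nondecreasing along every edge. The classes of monotone maps form the cone H_⊕ ⊇ H₊ of the **winding order**.

This setting contains that of [Yi, §3]. There X = lim(X_k, f_k), each X_k is a finite directed graph without sinks or sources, and f_k maps edges onto directed paths. Subdivide each X_k at the preimage of the vertices of X_0. This does not change its ordered cohomology, and edges now map to edges. Take V and E to be the inverse limits of the new vertex and edge sets. The case V = E, s = id, r = T is the suspension of a homeomorphism T; we call such an X a **flow**.

For closed A ⊆ E, let |A| ⊆ X be the union of its closed edges. Call A **invariant** if s(A) = r(A). A **minimal set** is a minimal nonempty closed invariant set A, or its realization |A|. Disjointness of minimal sets refers to their realizations. Paths are always directed.

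Fix refining finite clopen partitions 𝒫_n of V with mesh tending to 0, and write p ∼_n q if p and q lie in the same atom. An **n-chain** from p to q is a sequence of edges x_1, …, x_m with

p ∼_n sx_1,  rx_i ∼_n sx_{i+1},  rx_m ∼_n q.

The empty chain is allowed if p ∼_n q. An **n-cycle** is a nonempty n-chain from a vertex to itself.

Let R_n(A) be the set of edges lying on n-cycles in A. It is clopen in A. Put R(A) = ⋂R_n(A). We call A (chain) **recurrent** if R(A) = A, and **chain transitive** if moreover |A| is nonempty and connected.

### 1.2 Previous results

*The two orders.* Boyle and Handelman [BH, §4] introduced the winding order for flows and showed that it agrees with the standard order in some cases but not in all. Yi [Yi] proved agreement for branched spaces under the **Simplicity Condition**: for every k and all large l, each edge of X_l maps onto X_k. I know of no stronger result for branched spaces. For flows on manifolds, Marty [Ma] relates the sign of a class on periodic pseudo-orbits to equivariant Lyapunov maps.

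*Dimension groups.* Poon [Po] studied when H is a dimension group, using finite-rank approximations. It is one for flows with a unique minimal set (Herman, Putnam and Skau [HPS]) and under the Simplicity Condition [Yi]. Herstedt [He] extended the theory of [HPS] to fiberwise essentially minimal systems. Shimomura [Sh, §5] analysed linear dependence of circuits, which is the obstruction for a finite graph.

For general flows, the group *relative* to a closed set meeting every minimal set is a dimension group. See Bezuglyi, Niu and Sun [BNS] for finitely many minimal sets and Hosseini [Ho, Theorem 3.6] in general. The group H is only a quotient of this relative group, and interpolation can fail in the quotient.

### 1.3 New results

**Theorem A.** For any X, a class lies in H₊ if and only if it has a monotone representative some fibre of which contains no minimal set. Consequently H₊ = H_⊕ unless X contains 2^{ℵ₀} pairwise disjoint minimal sets. In particular, the orders agree if X has countably many minimal sets, if Ȟ¹(X) has finite rank, or if X is tame in the following sense.

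A vertex is **regular** if it has exactly one incoming and one outgoing edge. Call X **tame** if there are a closed set Σ ⊆ V and a finite set S ⊆ Σ such that:

* Σ contains every non-regular vertex and meets every minimal set;
* each p ∈ Σ∖S is **generic**: every one-sided infinite path starting or ending at p meets Σ only at that end, and accumulates on every edge of E.

Flows with finitely many minimal sets are tame. So are limits of presentations with a bounded number of vertices, and spaces satisfying the Simplicity Condition (Proposition 5).

An **order ideal** is a convex subgroup generated by its positive elements.

**Theorem B.** Let X be tame and chain recurrent. The following are equivalent.

1. Ȟ¹(X), with the winding order or equivalently the standard order, is a dimension group.
2. The sum and the intersection of any two order ideals are order ideals.
3. (*Tree condition.*) For any chain transitive A, B ⊆ E, the set |A|∩|B| is connected or empty, and it is disconnected by removing the interior of any edge of (A∩B)∖R(A∩B).

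Moreover, Ȟ¹(X) is simple if and only if X is minimal.

Assuming recurrence loses little, since Lemma 2 shows that H/(H₊∩−H₊) is always the ordered cohomology of R(E).

Under the Simplicity Condition, E is the only nonempty invariant set, so (3) holds trivially. Thus Theorems A and B contain both of Yi's conclusions. In a flow with a unique minimal set, every nonempty invariant set is chain transitive, so Theorem B also contains the dimension group theorem of [HPS]. To my knowledge, no topological characterization such as (3) was known even for flows with two minimal sets.

**Theorem C (sharpness).**

1. There is a family of presentations of connected chain recurrent spaces X_K, depending continuously on a nonempty compact K ⊆ {0,1}^ℕ, such that the two orders agree exactly when K is countable. Hence the set of presentations for which they agree is not Borel.
2. There is a minimal X for which Ȟ¹(X) is not a dimension group. There is also a chain recurrent flow that satisfies the tree condition and whose cohomology is not a dimension group. So tameness cannot be dropped from Theorem B.

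I do not know whether Theorem B holds for flows with a countable infinity of minimal sets.

## 2. Chains and potentials

Functions are continuous and integer valued unless stated otherwise. They extend from closed subsets to E or V, and we extend them without comment. Subsets A, B, D, W, Y, Z of E are closed.

Write **w ≃ w′ on A** if w − w′ = δg on A for some g. Write **w ⪰ 0 on A** if w + δg ≥ 0 on A for some g. The resulting preordered group is H(A). The weight w(c) of a chain c is the sum of w along it.

We often use the following limit principle. Suppose that c_m is an m-chain from p to q and that the edge sets of the c_m converge in the Hausdorff metric to B as m → ∞. Replacing edges by nearby edges of B shows that B contains n-chains from p to q for every n. If u ≥ 0 on the c_m, then

Σ_{x∈B} u(x) ≤ liminf u(c_m). (2.1)

In the same way, a limit of m-cycles is recurrent. It follows that R(A) is the largest recurrent subset of A, and that the limit set of an infinite path is recurrent. Recurrent sets are invariant, and every nonempty invariant set contains a minimal set.

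For w ⪰ 0 on A, let d_n(p,q) be the infimum of the weights of n-chains in A from p to q. This is nondecreasing in n, and we put

d_w^A(p,q) = lim d_n(p,q) ∈ ℤ∪{∞}.

Then d_w^A(p,p) = 0 and d_{w+δg}^A(p,q) = d_w^A(p,q) + g(q) − g(p).

The next lemma is the usual shortest-path argument; compare [BH, §3].

**Lemma 1.**

(a) w ⪰ 0 on A if and only if, for some n, all n-cycles in A have nonnegative weight. In particular, H(A) is unperforated.

(b) Let w ⪰ 0 on A, let F ⊆ V be closed, and let h ∈ C(F,ℤ). Then h extends to a function g with w + δg ≥ 0 on A if and only if h(p) − h(q) ≤ d_w^A(p,q) for all p, q ∈ F.

*Proof.* Necessity in both parts follows by taking n so large that g is constant on the atoms of 𝒫_n.

For (a), let g(p) be the least weight of an n-chain in A starting at p. It is finite, because 𝒫_n is finite and there are no negative n-cycles. It satisfies g(sx) ≤ w(x) + g(rx) for x ∈ A.

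For (b), changing w by a coboundary and h accordingly, assume w ≥ 0 on A. The d_n are locally constant and nondecreasing in n. By compactness, h(p) − h(q) ≤ d_n(p,q) on F×F for some n. Take

g(p) = min{ max h, min_{q∈F} (d_n(p,q) + h(q)) }. ∎

**Lemma 2.**

(a) w ⪰ 0 on A if and only if w ⪰ 0 on R(A).

(b) If A is recurrent, u ≥ 0 on A and −u ⪰ 0 on A, then u = 0 on A. Thus, for recurrent A, the group H(A) is ordered and torsion-free.

*Proof.* If w + δg ≥ 0 on R(A), then the same holds on some R_n(A), and Lemma 1(a) gives (a). For (b), every edge of A lies on an n-cycle in A for every n, and for large n these cycles have u-weight at most 0. Finally, an unperforated ordered group is torsion-free. ∎

For A ⊆ W, let I(A) be the kernel of H(W) → H(A). It consists of the classes of functions vanishing on A. Separating disjoint closed sets by clopen sets gives

I(A) + I(B) = I(A∩B). (2.2)

**Lemma 3.** For recurrent W, the map A ↦ I(A) is an anti-isomorphism from the poset of recurrent subsets of W, including ∅, onto the poset of order ideals of H(W).

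*Proof.* Let A be recurrent. The group I(A) is generated by positive elements, since w = w⁺ − w⁻. It is convex, since H(A) is ordered. By Lemma 2(b), a clopen set U satisfies [1_U] ∈ I(A) exactly when U∩A = ∅. Hence, for recurrent sets, I(A) ⊆ I(B) if and only if B ⊆ A.

Given an order ideal J, let A be the common zero set of all u ≥ 0 with [u] ∈ J. Then J ⊆ I(A). If w vanishes on A, compactness gives such a u with |w| ≤ u, so J = I(A).

Suppose x ∈ A∖R(A), and choose a clopen U ∋ x missing R(A). By Lemma 2(a), there is u ≥ 0 with 1_U + u ≃ 0 on A. Then [1_U + u] ∈ J although this function is positive at x, contradicting the definition of A. ∎

Minimal sets are recurrent, so Lemma 3 proves the last assertion of Theorem B.

A **connector** from p to q is a closed set containing n-chains from p to q for every n. By compactness, the intersection of a nested family of connectors is a connector. So every connector contains a minimal one.

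**Lemma 4.** Let p ≠ q, and let μ be a minimal connector from p to q.

(a) Any sequence of n-chains c_n in μ from p to q converges to μ. Consequently p ∈ s(μ), q ∈ r(μ), r(μ)∖{q} ⊆ s(μ) and s(μ)∖{p} ⊆ r(μ).

(b) If u ≥ 0 on μ, then d_u^μ(p,q) = Σ_{x∈μ} u(x). Hence w ↦ d_w^μ(p,q) is additive on functions with w ⪰ 0 on μ.

(c) For x ∈ μ, the following are equivalent: x ∉ R(μ); x is isolated in μ; 1_x is a coboundary on μ. In particular, every function vanishing on R(μ) is a coboundary on μ.

(d) If u ≥ 0 on A and d_u^A(p,q) < ∞, then A contains a minimal connector μ with d_u^μ(p,q) = d_u^A(p,q) and u = 0 on R(μ). We call it a **witness** for this distance.

*Proof.* (a) Every subsequential limit is a connector contained in μ, so it equals μ. The other claims follow by taking limits of first, last and consecutive edges.

(b) Optimal chains may be chosen without repeated edges, which gives ≤. Part (a) and (2.1) give ≥.

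(c) Suppose x lies in U = μ∖R_n(μ). An n-chain in μ has at most |𝒫_n| terms in U, since no two of them can start in the same atom. By (b), the relatively clopen set U is finite. So x is isolated.

Suppose x is isolated. Take chains c_n without repeated edges. By (a), c_n = c′_n x c″_n for large n. Along a subsequence the two pieces converge to sets μ′ and μ″, possibly empty. Neither contains x, and μ = μ′∪{x}∪μ″. Put

V′ = {p, sx} ∪ s(μ′) ∪ r(μ′),  V″ = {rx, q} ∪ s(μ″) ∪ r(μ″).

The set μ′ is a connector from p to each point of V′, and μ″ is a connector from each point of V″ to q. Minimality therefore forces V′∩V″ = ∅. A function equal to 0 on V′ and 1 on V″ has coboundary 1_x on μ.

If 1_x is a coboundary on μ, then for large n no n-cycle in μ contains x. This proves the equivalence. A function vanishing on R(μ) has compact discrete, hence finite, support in μ, which gives the last claim.

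(d) Take a subsequential limit of optimal chains, and a minimal connector μ inside it. By (2.1) and (b), d_u^μ(p,q) ≤ d_u^A(p,q). The reverse inequality holds because μ ⊆ A. The relatively open set μ∩{u>0} is finite, so it misses R(μ) by (c). ∎

## 3. Proof of Theorem A

The underlying idea, that a level set of a Lyapunov function away from the recurrence blocks pseudo-orbits, comes from Conley theory; see [Ma, §1].

If w ≥ 0, the monotone map (x,t) ↦ t·w(x) sends all vertices to 0. So no other fibre contains a minimal set.

Conversely, let φ be monotone. Since V is zero-dimensional, φ|_V lifts to a continuous g: V → ℝ. Let Δ(x) ≥ 0 be the total increase of φ along x. Then w = Δ − δg is continuous and integer valued. Also [φ] = [w], because the difference of φ and (x,t) ↦ t·w(x) has a real lift extending g.

Suppose [w] ∉ H₊, and fix any θ ∈ ℝ. Let ε_n → 0 be the largest oscillation of g on an atom of 𝒫_n. By Lemma 1(a), for each n there is an n-cycle of negative w-weight. Extend it periodically to (x_i)_{i∈ℤ}. Choose integers k_i with k_{i+1} = k_i + w(x_i), and put t_i = g(sx_i) + k_i. Then

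|t_{i+1} − t_i − Δ(x_i)| ≤ ε_n,

and t_i → ∓∞ as i → ±∞. Reindex so that 0 is the last index with t_i ≥ θ. Since Δ ≥ 0,

θ − iε_n ≤ t_i < θ for all i ≥ 1.

Let n → ∞ and take a diagonal subsequence. We obtain an infinite path y_1, y_2, … with φ(sy_i) = θ mod 1 and Δ(y_i) = 0. By monotonicity, φ equals θ on this path. It therefore equals θ on the limit set of the path, which contains a minimal set.

Thus, if [φ] ∉ H₊, *every* fibre of φ contains a minimal set. This proves the first two assertions.

If M_1, …, M_m are disjoint minimal sets, then H surjects onto ⊕H(M_i), and each summand has positive rank by Lemma 2(b). So m ≤ rank H. In a tame space, each minimal set either meets S or equals E. This gives the remaining cases. ∎

## 4. Tame spaces

**Proposition 5.** X is tame in each of the following cases.

(a) X is a flow with finitely many minimal sets.

(b) X has a presentation in which the number of vertices is bounded along a subsequence.

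(c) X has a presentation satisfying the Simplicity Condition. In this case X is also minimal.

*Proof.* For (a), let Σ = S consist of one vertex from each minimal set.

For (b) and (c), let 𝒱_k be the vertex set of X_k before subdivision, and put Σ = lim 𝒱_k ⊆ V. A vertex outside Σ projects to the interior of an original edge of X_k for all large k, so it is regular. The projection of a minimal set to X_k contains an infinite path, so it meets 𝒱_k. By compactness, the minimal set meets Σ. In case (b), Σ is finite and we are done.

In case (c), every infinite path traverses a whole original edge of each X_l, and so covers each X_k. Hence X is minimal. By (b), we may assume that X_k has at least two edges for all large k. Iterating the Simplicity Condition then shows that, for any k and N, each edge of X_l covers X_k at least N times when l is large. An infinite path starting at a point of Σ begins by traversing a whole original edge of X_l, for every l. So it never returns to Σ, and it accumulates on all of E. Paths ending in Σ are treated symmetrically. ∎

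For the rest of §4 and in §5, X is tame and recurrent, and Σ and S are fixed. The next lemma is the Kakutani–Rokhlin construction of [HPS].

**Lemma 6.** Let W be recurrent, and let U ⊇ Σ∩s(W) be clopen. Then W is partitioned into **return paths**: finite paths whose end vertices, and no others, lie in U. Each invariant subset of W is a union of return paths.

Define w^U on W by moving the total w-weight of each return path to its first edge. Then w^U is continuous and w^U ≃ w on W. The map w ↦ w^U is additive, and it kills δg whenever g vanishes on U.

*Proof.* An infinite path in W avoiding U would yield a minimal set missing Σ. By compactness, paths in W avoiding U have bounded length. The vertices of s(W)∖U are regular, which gives the assertions about return paths. Their outgoing edges depend continuously on them, again by compactness.

So the weight k(v) of the path from v ∈ s(W) to its first visit to U is continuous, where k = 0 on U. We have w^U = w + δk. The last sentence is immediate. ∎

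Call A **thin** if s(A)∖S = r(A)∖S ⊆ V∖Σ. An invariant set with a generic vertex equals E, so every proper invariant subset of E is thin. Finite unions and intersections of thin sets are thin.

Extend an edge of a thin set A in both directions until S is reached, or forever. The result is a unique path in A, called an **arc**. It repeats no edge, since every closed path meets Σ. The arcs partition A, and every thin subset of A is a union of arcs.

Each arc α has ends α⁻, α⁺ ∈ S. In an infinite direction, we choose a point of S at which the vertices of α accumulate; one exists because the limit set contains a minimal set. If u = δg ≥ 0 on A, then g is bounded and nondecreasing along α, so

Σ_{x∈α} u(x) = g(α⁺) − g(α⁻). (4.1)

**Lemma 7.** Suppose that A is thin and that every function vanishing on R(A) is a coboundary on A. Then A∖R(A) is a finite union of arcs, and its edges are isolated in A.

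*Proof.* Let x ∈ A∖R(A) lie on the arc α, and let U ∋ x be a clopen set missing R(A). By (4.1), U meets every arc of A in finitely many edges, and this number depends only on the ends of the arc. If another arc had the same ends as α, we could shrink U to miss it, a contradiction. So A∖R(A) contains at most |S|² arcs, and U∩A is finite. ∎

By Lemma 3 and (2.2), condition (2) of Theorem B says exactly that, for all recurrent A and B:

* **(C1)** if w ≃ 0 on A and on B, then w ≃ 0 on A∪B;
* **(C2)** if w ≃ 0 on R(A∩B), then w ≃ 0 on A∩B.

In particular, condition (2) passes from H to H(W) for every recurrent W.

**Proposition 8.** Conditions (2) and (3) of Theorem B are equivalent.

*Proof.* Both conditions are trivial for pairs in which A or B is E. So let A and B be thin.

First suppose they are chain transitive. The space |A|∩|B| has vertex set P = s(A)∩s(B) and edge set A∩B. It is connected or empty exactly when every h with δh = 0 on A∩B is constant on P.

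Assume this holds, and let w = δg_A on A and w = δg_B on B. Then g_A − g_B is constant on P. After adjusting by this constant the two functions glue, which proves (C1). Conversely, assume (C1), and let δh = 0 on A∩B. The function equal to δh on A and to 0 on B is then δg on A∪B, for some g. Now g is constant on s(B) and g − h is constant on s(A). So h is constant on P.

Next assume that |A|∩|B| is connected. If (C2) holds, Lemma 7 shows that each x ∈ (A∩B)∖R(A∩B) is isolated. Then 1_x = δg on A∩B for some g, and g shows that x disconnects. Conversely, if x disconnects, there is a nonconstant g: P → {0,1} with δg = 0 on (A∩B)∖{x}. By connectedness, δg = ±1_x on A∩B. So x is isolated and 1_x is a coboundary. If this holds for all non-recurrent x, then (C2) follows, since a function vanishing on R(A∩B) has finite support in A∩B.

It remains to pass from chain transitive to recurrent sets. Each component of a thin recurrent set contains a minimal set, and hence a point of S. So there are finitely many components, each chain transitive. Each component of A∪B is obtained by adjoining components of A and B one at a time while keeping the union connected. This gives (C1) in general. Also, A∩B is the finite vertex-disjoint union of the intersections of a component of A with a component of B. This gives (C2) in general. ∎

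## 5. Proof of Theorem B

The two orders coincide by Theorem A. In a dimension group, finite sums and intersections of order ideals are order ideals [Go, Ch. 2]. So (1) implies (2).

By [EHS], a countable unperforated ordered group with Riesz interpolation is a dimension group. It therefore remains to prove interpolation, and **we assume (C1) and (C2) throughout this section**. The main intermediate step is Lemma 11, which says that positivity can be checked separately on two recurrent sets.

For thin recurrent sets D ⊆ W, call W a **finite extension** of D if W∖D is a finite union of arcs whose edges are isolated in W. This holds whenever W is the union of D and finitely many sets A that satisfy the hypothesis of Lemma 7 and have R(A) ⊆ D. By Lemma 4(c), thin minimal connectors satisfy that hypothesis.

**Lemma 9.** Let W be a finite extension of D, and put J = I(D) ⊆ H(W). There are edges y_1, …, y_m ∈ W∖D whose classes ρ_i = [1_{y_i}] form a basis of J⊗ℚ in which every positive element of J has nonnegative coordinates. The order ideal K_i generated by ρ_i lies in ℚρ_i.

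*Proof.* By Lemma 2(b), positive elements of J are represented by nonnegative functions vanishing on D. Such functions have finite support in W.

If x and x′ are consecutive edges of an arc in W∖D, their common vertex v is regular and isolated in s(W). Then δ1_v = 1_x − 1_{x′} on W. So J₊ is generated by finitely many edge classes, and it spans a pointed polyhedral cone in J⊗ℚ.

Choose one edge class ρ_i on each extreme ray. Extremality gives K_i ⊆ ℚρ_i, and only linear independence remains to be shown. Suppose there is a relation, and take one of minimal support:

Σ_{i∈P} λ_iρ_i = Σ_{j∈N} λ_jρ_j.

Here the coefficients are positive integers and P, N are disjoint. Both are nonempty, because the cone is pointed. The sum Σ_{i∈P}K_i is an order ideal, so it contains ρ_j for any j ∈ N. Thus P∪{j} supports a relation, and minimality forces N = {j}. This contradicts the extremality of ρ_j. ∎

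**Lemma 10.** If A, B, Z are thin recurrent sets and Z ⊆ A∪B, then Z = R(Z∩A) ∪ R(Z∩B).

*Proof.* The thin recurrent sets form a lattice with join A∪B and meet R(A∩B). It suffices to show that this lattice is distributive. It is anti-isomorphic to a sublattice of the subgroup lattice of H, so it is modular.

A modular non-distributive lattice contains the five-element diamond [Bi]. So suppose there are distinct A_1, A_2, A_3 whose pairwise joins all equal W and whose pairwise meets all equal D. Then

W = (A_1∩A_2) ∪ (A_2∩A_3) ∪ (A_3∩A_1).

By (C2) and Lemma 7, W is a finite extension of D.

Work in H(W) and apply Lemma 9. By convexity, each order ideal contained in J is spanned over ℚ by the ρ_i it contains. Since I(A_1) + I(A_2) = J, each ρ_i lies in I(A_1) or in I(A_2). The nonzero ideal I(A_3) contains some ρ_i. But it meets both I(A_1) and I(A_2) in I(W) = 0, a contradiction. ∎

**Lemma 11.** If A and B are thin recurrent sets and w ⪰ 0 on each, then w ⪰ 0 on A∪B.

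*Proof.* On S×S put d = min(d_w^A, d_w^B). We claim that

Σ_t d(p_t, p_{t+1}) ≥ 0 (5.1)

for every finite cyclic sequence (p_t) in S.

Suppose this fails; we may assume consecutive terms are distinct. Choose functions u_A and u_B cohomologous to w, with u_A ≥ 0 on A and u_B ≥ 0 on B. Put

D = R(A∩{u_A=0}) ∪ R(B∩{u_B=0}).

By (C1), w ≃ 0 on D.

Lemma 4(d) gives a witness μ_t for d(p_t,p_{t+1}), contained in A or in B, with R(μ_t) ⊆ D. It is thin by Lemma 4(a). Concatenating optimal chains in the μ_t gives n-cycles that converge to ⋃μ_t and have negative w-weight for large n. Hence W = D ∪ ⋃μ_t is recurrent, W is a finite extension of D, and w is not ⪰ 0 on W.

By Lemma 9, k[w] = Σλ_iρ_i in H(W) for some integers k > 0 and λ_i. By unperforation, some coefficient is negative, say λ_1. The order ideal Σ_{i≠1}K_i equals I(Z) for a recurrent Z ⊆ W. It does not contain ρ_1, so y_1 ∈ Z.

By Lemma 10, we may assume y_1 ∈ Z′ = R(Z∩A). On Z′ we have both w ⪰ 0 and kw ≃ λ_1·1_{y_1}. This contradicts Lemma 2(b) and proves (5.1).

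By (5.1) and the shortest-path argument, there is h: S → ℤ with h(p) − h(q) ≤ d(p,q). Lemma 1(b) extends h to functions g_A and g_B with w + δg_A ≥ 0 on A and w + δg_B ≥ 0 on B. They agree on a clopen set U ⊇ S. By Lemma 6, on A∪B we have

w ≃ (w+δg_A)^U = (w+δg_B)^U.

This function is nonnegative, because each return path lies in A or in B. ∎

### Interpolation

Let a_1, a_2, b_1, b_2 be functions with w_ij = b_j − a_i ⪰ 0 on E. A **solution on W** is a function c with c − a_i ⪰ 0 and b_j − c ⪰ 0 on W for all i, j.

Suppose there is no solution on E. A solution on a closed set is also a solution on a neighbourhood of it. So Zorn's lemma gives a minimal closed set W with no solution. By Lemma 2(a), W is recurrent.

Choose u_ij ≥ 0 cohomologous to w_ij, and put

Y_ij = R(W∩{u_ij=0}),  Y = ⋃Y_ij.

On any recurrent subset of Y_ij we have a_i ≃ b_j. So a_i is a solution there, and every solution there is ≃ a_i. In particular Y_ij ≠ W, so Y_ij is thin.

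**Step 1: Y ≠ W.** Otherwise W = Y_ij ∪ B for some i, j, where B ≠ W is a union of other sets Y_kl. By minimality there is a solution c on B. Then c ≃ a_i on R(B∩Y_ij), and hence on B∩Y_ij by (C2).

Change c by a coboundary so that c = a_i on B∩Y_ij. The function equal to c on B and to a_i on Y_ij is a solution on both sets. By Lemma 11 it is a solution on W, a contradiction.

**Step 2: W is thin and is a finite extension of Y.** Put F = Σ∩s(W). For each i, j and each pair of distinct p, q ∈ F with d_{u_ij}^W(p,q) < ∞, choose a witness μ ⊆ W. Then R(μ) ⊆ Y_ij ≠ E.

Such a μ has no generic vertex. Indeed, by Lemma 4(a), from any vertex v ≠ q of μ there is a path in μ that either reaches q ∈ Σ or is infinite with limit set in R(μ). Both are impossible if v is generic. For v = q, argue backwards towards p. Hence p, q ∈ S and μ is thin.

So only finitely many witnesses were chosen. Let W′ be their union. By construction,

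d_{w_ij}^{W′} = d_{w_ij}^W on F×F. (5.2)

Suppose c is a solution on W′, say

c − a_i + δg_i ≥ 0 and b_j − c + δg′_j ≥ 0 on W′.

Then w_ij + δ(g_i+g′_j) ≥ 0 on W′. By (5.2) and both directions of Lemma 1(b), there are functions g_ij that agree with g_i + g′_j on F and satisfy w_ij + δg_ij ≥ 0 on W. All four agreements hold on some clopen set U ⊇ F.

On W put a′_i = (a_i − δg_i)^U and b′_j = (b_j + δg′_j)^U. By Lemma 6, a′_i ≃ a_i, b′_j ≃ b_j, and

b′_j − a′_i = (w_ij + δg_ij)^U ≥ 0

pointwise. So max(a′_1, a′_2) is a solution on W, a contradiction.

Thus W′ has no solution, and W′ = W by minimality. Lemmas 4(c) and 7 now give the claim.

**Step 3: removing one edge.** By Step 2, only finitely many recurrent sets lie between Y and W. By Step 1, we may choose a maximal recurrent B with Y ⊆ B ⊊ W. Pick y ∈ W∖B. It is isolated in W, so by minimality there is a solution c on W∖{y}.

Put p = ry and q = sy. Since W is recurrent, W∖{y} is a connector from p to q. Let μ be a minimal connector inside it, so that μ = ∅ if p = q. By Lemma 4(a), Z = μ∪{y} is recurrent. Maximality of B gives B∪Z = W.

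For w ⪰ 0 on μ, put

ℓ(w) = w(y) + d_w^μ(p,q) ∈ ℤ∪{∞}.

By Lemma 4(b), ℓ is additive. Cutting n-cycles at the occurrences of y and using Lemma 1(a), we see that w ⪰ 0 on Z if and only if ℓ(w) ≥ 0. Therefore

ℓ(c − a_i) + ℓ(b_j − c) = ℓ(w_ij) ≥ 0 for all i, j.

So there is an integer t with −ℓ(c − a_i) ≤ t ≤ ℓ(b_j − c) for all i, j.

The function c + t·1_y is then a solution on Z. It is also a solution on B, where it equals c. By Lemma 11 it is a solution on W. This contradiction proves interpolation, and with it Theorem B. ∎

## 6. Examples and proof of Theorem C

### 6.1 Two stationary examples

Take two vertices p, q, with edges x, x′ from p to q and edges a, b from q to p. Let the bonding map fix x and x′, and send a ↦ a x a x′ a. Let A be the inverse limit of the subgraph {a, x, x′}. The Simplicity Condition fails in both cases below.

* If b ↦ b x a x′ b, the only nonempty invariant sets are A and X. So Ȟ¹(X) is a non-simple dimension group.
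* If b ↦ b x b x′ b, the nonempty invariant sets are A, the analogous set B, and X. Their intersections are connected. But A∩B = x∪x′ is a circle made of non-recurrent edges, so Ȟ¹(X) is not a dimension group.

Thus the second clause of the tree condition is needed.

### 6.2 Proof of Theorem C(1)

The first example of a degenerate winding order is [BH, 4.7]. We use the familiar Cantor function device.

Order K lexicographically and put V = K. Take as edges:

* a loop at each point of K;
* an edge p → q whenever p < q are consecutive in K;
* one isolated edge y from max K to min K.

Edges of the first two kinds form a closed subset of K×K.

The resulting space X_K has the following presentation. The vertices of the k-th graph are the length-k prefixes of points of K. There is a loop at each prefix, an edge from each prefix to the next, and the edge y. This presentation depends continuously on K. Its graphs are strongly connected, so X_K is connected and recurrent.

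If K is countable, every disjoint family of minimal sets is countable, and the orders agree by Theorem A.

If K is uncountable, it carries a non-atomic probability measure ν. The real function g(p) = ν{q : q ≤ p} is continuous, and δg = −1_y. So −g mod 1 extends to a map X_K → ℝ/ℤ that is constant on every edge. This map is monotone, and by the formula w = Δ − δ(−g) of §3 its class is −[1_y]. By Lemma 2(b), this class is not in H₊.

Give the set of presentations the product topology, with each finite stage discrete. By Hurewicz's theorem [Ke, 27.5], the countable compact subsets of {0,1}^ℕ do not form a Borel set. Hence neither do the presentations for which the orders agree. ∎

### 6.3 Proof of Theorem C(2)

**The minimal example.** Choose integers m_k ≥ 3 with λ = ∏(1 − 2/m_k) > 1/2. Put n_0 = 2 and n_{k+1} = m_k n_k.

The graph Γ_k has vertex set ℤ/n_k. At each position i it has either a single edge i → i+1, or a double edge whose two members are labelled 1 and 2. Both positions of Γ_0 are double. Define Γ_{k+1} → Γ_k over reduction mod n_k as follows.

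* Lifts of single positions are single.
* Among the m_k lifts of a double position, one is single and maps to label 1, and one is single and maps to label 2. The others are double, with labels preserved.

Every path of length n_{k+1} in Γ_{k+1} covers Γ_k. So the limit (V,E) is minimal, and the two orders agree.

Let γ^k_ij be the circuit of Γ_k that uses label i at even double positions and label j at odd double positions. Along a fixed free ultrafilter, put

τ_ij([w]) = lim (2/n_k)·w(γ^k_ij).

These are positive homomorphisms H → ℝ, and τ_11 + τ_22 = τ_12 + τ_21.

Let a_1, a_2 be the classes of the edges of Γ_0 at position 0, and b_1, b_2 those at position 1. Then a_1 + a_2 = b_1 + b_2, so

0, a_1 − b_2 ≤ a_1, b_1.

Put ε = (1−λ)/2 < 1/4. The double positions of each parity have limiting proportion λ, and the single ones are divided equally between the two labels of Γ_0. Hence τ_ij equals 1−ε on a_i and b_j, and ε on the other two classes. An interpolating element c would give

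1 − 2ε ≤ τ_11(c) + τ_22(c) = τ_12(c) + τ_21(c) ≤ τ_12(b_1) + τ_21(a_1) = 2ε.

This is false, so H is not a dimension group.

**The flow.** With the same (V,E), let L = V ⊔ (E×ℤ) be the quotient of E×(ℤ∪{±∞}) in which (x,−∞) = sx and (x,+∞) = rx. It is the inverse limit of the analogous countable compact spaces built from the Γ_k, so it is compact, metrizable and zero-dimensional. Let T fix V and send (x,n) to (x,n+1). Cycles in the Γ_k give arbitrarily fine periodic pseudo-orbits, so (L,T) is chain recurrent.

For w ∈ C(E,ℤ), let ŵ equal w on E×{0} and vanish elsewhere. For g ∈ C(V,ℤ), extend g to L by the value g(sx) at (x,n) for n ≤ 0, and g(rx) for n ≥ 1. The coboundary of this extension is ŵ with w = δg.

Let A ⊆ L be recurrent, and put A_0 = {x : (x,0) ∈ A}. If s(A_0) ≠ r(A_0), some clopen U ⊆ V meets exactly one of these two sets. Then g = ±1_U produces a nonzero nonnegative coboundary on A, contradicting Lemma 2(b). So A_0 is invariant, and hence is empty or equal to E. The chain transitive sets are therefore single fixed points or L itself, and the tree condition holds.

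Consider the order ideal I(V) in the cohomology of the flow. The map [w] ↦ [ŵ] is a positive homomorphism H → I(V). For functions f vanishing on V, the formula [f] ↦ [Σ_n f(·,n)] defines a left inverse. It is well defined because it sends G∘T − G to δ(G|_V), and it is positive by Lemma 2(b).

Interpolation passes to order ideals and to positive retracts. Since it fails for H, it fails for the flow with the standard order.

The winding order of this flow is the same. Let φ be monotone, and suppose that every fibre contains a minimal set, that is, the circle over a point of V. The set U ⊆ V of points on whose circle φ has degree zero is clopen, and φ(U) = ℝ/ℤ. Choose a real lift g of φ|_V.

Suppose first that U ≠ V. By minimality, there is N such that every sufficiently fine chain of N edges of E has a vertex outside U. A fine periodic pseudo-orbit of T either stays near a single small atom of V, or follows a fine cycle of E and lingers for a long time near each of its vertices. In the first case its weight is nonnegative. In the second, each edge of E contributes a uniformly bounded amount, each stay near U contributes 0, and each stay near V∖U contributes an amount tending to infinity with the fineness. So [φ] is positive by Lemma 1(a).

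Suppose instead that U = V. Then [φ] is represented by some f vanishing on V, and moving weights along orbits gives f ≃ ŵ, where w = Σ_n f(·,n). Monotonicity gives w + δg ≥ 0, so [w] ∈ H_⊕. Since (V,E) is minimal, [w] ∈ H₊ by Theorem A, and hence [φ] is positive.

If some fibre of φ contains no minimal set, Theorem A applies directly. So the two orders of the flow agree, and its cohomology is not a dimension group in either. ∎
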